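# Unified fermion texture with nine parameters

Claude

*Autonomous unpublished manuscript*

**Abstract**

One Hermitian form of mass matrix is proposed for Dirac neutrinos, charged leptons, up quarks and down quarks, and is diagonalized exactly. After four constraints it contains nine real parameters, including all mass scales and a single phase. With the inputs $m_e$, $m_\mu$, $m_\tau$, $m_c$, $m_t$, $m_b$, $|V_{us}|$, $\Delta m^2_{21}$ and $\Delta m^2_{31}$ it gives:

*(i)* $m_s/m_d=20.0$, $m_b/m_s=53.9$ and $m_u/m_c=1.9\times10^{-3}$;

*(ii)* $|V_{cb}|=0.0416$, $|V_{ub}|=0.00367$ and $\delta_q=64.4^\circ$;

*(iii)* $\sin^2\theta_{12}=0.306$, $\sin^2\theta_{13}=0.0219$, $\sin^2\theta_{23}=0.532$, $\delta_l=240^\circ$ and $m_{\nu_1}=2.9$ meV.

Ten of these eleven quantities have been measured. Nine lie within one standard deviation of the data used, and $\delta_l$ lies at 1.4 standard deviations. The numerical coefficients of the ansatz were chosen with the data in view and are not derived from a symmetry.

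PACS numbers: 12.15.Ff, 14.60.Pq

## 1. Introduction

In 1997 Królikowski [1] proposed a common tridiagonal form for the four fermion mass matrices. It described 12 masses and 8 mixing parameters by 14 free parameters, and so made 6 predictions. It is no longer viable. One of its neutrinos decouples, so that one of the $|U_{ej}|^2$ exceeds 0.999, while the largest measured value is 0.68. Its ratio $m_s/m_b\simeq0.059$ is also three times the present one. Here we give a unified texture that has five parameters fewer and agrees with the data of December 2026.

We take the running mass matrices at the scale $M_Z$, defined by the terms $-\bar f_L\widehat M^{(f)}f_R+{\rm h.c.}$, to be

$$
\widehat M^{(f)}=\begin{pmatrix}
0&\sqrt5\,\alpha^{(f)}e^{i\varphi^{(f)}}&\alpha^{(f)}e^{-i\varphi^{(f)}}\\[2pt]
\sqrt5\,\alpha^{(f)}e^{-i\varphi^{(f)}}&\beta^{(f)}&\kappa\,\beta^{(f)}e^{-2i\varphi^{(f)}}\\[2pt]
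\alpha^{(f)}e^{i\varphi^{(f)}}&\kappa^*\beta^{(f)}e^{2i\varphi^{(f)}}&\mu^{(f)}
\end{pmatrix},\qquad \kappa=\frac{1+3i}{\sqrt3}. \tag{1}
$$

Here $f=\nu,e,u,d$, and $\alpha^{(f)},\beta^{(f)},\mu^{(f)}$ are positive. The masses are the moduli of the eigenvalues. The phases are multiples of one angle,

$$
\varphi^{(f)}=N_C^{(f)}|Q^{(f)}|\,\varphi=0,\ \varphi,\ 2\varphi,\ \varphi\qquad (f=\nu,e,u,d), \tag{2}
$$

where $N_C^{(f)}$ is the number of colours and $Q^{(f)}$ the electric charge. With the abbreviation $k^{(f)}=\alpha^{(f)}(\mu^{(f)}-\beta^{(f)})/\beta^{(f)\,2}$, we impose four constraints:

$$
k^{(\nu)}=k^{(e)},\qquad k^{(u)}=k^{(d)},\qquad
\frac{\alpha^{(d)}}{m_b}=\frac{\alpha^{(e)}}{m_\tau},\qquad
\frac{\beta^{(d)}}{m_b}=\frac29\,\frac{\beta^{(e)}}{m_\tau}. \tag{3}
$$

There remain $12+1-4=9$ free parameters, of which four are mass scales and five are dimensionless. We therefore obtain $20-9=11$ predictions. Equations (1)–(3) are a conjecture, as the texture of Ref. [1] was. Their consequences are derived without perturbative expansion or numerical minimization.

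The closest earlier scheme is the universal texture zero of de Medeiros Varzielas, Ross and Talbert [2]. It also has a vanishing (1,1) entry, comparable (1,2) and (1,3) entries, comparable (2,2) and (2,3) entries, and a link between down quarks and charged leptons. It uses supersymmetry and a seesaw. At lowest order it has nine dimensionless parameters, against five here, and it needs a further operator to fit $|V_{ub}|$ and $|V_{td}|$ together.

Among other economical schemes, the model of Koide and Nishiura [3] has six dimensionless parameters in addition to the two charged-lepton mass ratios. The modular model of Ding, Liu, Lu and Weng [4] has 14 real parameters including scales. A recent SO(10) texture confronted with JUNO data [5] scans seven parameters in addition to the charged-fermion masses. We know of no published mass-matrix ansatz that reproduces all 19 measured quantities with as few continuous parameters as Eqs. (1)–(3).

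Several ingredients are borrowed:

- The (1,1) zero goes back to Refs. [6]. A relative phase near $90^\circ$, and the need to go beyond a hierarchical tridiagonal form, are discussed in Refs. [7].
- The last two constraints (3) are of Georgi–Jarlskog type [8]. The factor 9/2 was proposed for unified theories by Antusch and Spinrath [9]. We use it empirically, at $M_Z$.
- The use of $|Q^{(f)}|$ follows Ref. [1], where it scales magnitudes rather than phases.
- The idea that a quark-like texture with a mild neutrino hierarchy gives large lepton mixing appears in Ref. [10].

We take charged-fermion masses at $M_Z$ and quark mixing from Antusch, Hinze and Saad [11] (their 2024 input set). Neutrino data are from NuFIT 7.0 [12] (normal ordering, variant "ATM-IC23").

## 2. Charged leptons

We begin with formulae valid for every $f$, which are proved in Appendix A. We measure $\widehat M^{(f)}$ in units of its largest eigenvalue $m_3$, and write

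$$
a=\alpha/m_3,\qquad b=\beta/m_3,\qquad x=\mu/m_3,\qquad c=2\sqrt{5/3}-1=1.581989 .
$$

The eigenvalues are then $\lambda_1,\lambda_2,1$, with $|\lambda_1|<|\lambda_2|<1$. They satisfy

$$
s\equiv1+\lambda_1+\lambda_2=x+b,\qquad
q\equiv\lambda_1+\lambda_2+\lambda_1\lambda_2=xb-\tfrac{10}3b^2-6a^2,\qquad
-\lambda_1\lambda_2=a^2(5x-cb). \tag{4}
$$

If the masses are given, these relations read

$$
b=\frac3{26}\left[s\mp\sqrt{s^2-\tfrac{52}3\,(q+6a^2)}\,\right],\qquad
a^2=\frac{-\lambda_1\lambda_2}{5s-(5+c)\,b},\qquad x=s-b . \tag{5}
$$

If instead $a$ and $b$ are given, then

$$
x=1-\frac{\frac{10}3b^2+(1+cb)\,a^2}{1-b-5a^2}. \tag{6}
$$

For $\varphi^{(f)}=0$, the eigenvector belonging to $\lambda$ is

$$
v(\lambda)=\Big(a\,(\sqrt5\,\kappa b+\lambda-b),\ \ \sqrt5\,a^2+\lambda\kappa b,\ \ \lambda(\lambda-b)-5a^2\Big)^{T}. \tag{7}
$$

Let $\widehat W^{(f)}$ be the unitary matrix whose columns are the normalized vectors $v(\lambda_1),v(\lambda_2),v(1)$. By Eq. (2), the quark and lepton mixing matrices have the same form:

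$$
\widehat V=\widehat W^{(u)\dagger}\,\widehat G\,\widehat W^{(d)},\qquad
\widehat U=\widehat W^{(e)\dagger}\,\widehat G\,\widehat W^{(\nu)},\qquad
\widehat G={\rm diag}(1,e^{i\varphi},e^{-i\varphi}). \tag{8}
$$

For all three types of charged fermions we choose the branch with $\lambda_1<0<\lambda_2$ and the upper sign in Eq. (5).

The charged-lepton Yukawa couplings at $M_Z$ are $2.77713\times10^{-6}$, $5.85042\times10^{-4}$ and $9.9378\times10^{-3}$ [11]. Hence

$$
\lambda_1=-2.79451\times10^{-4},\quad \lambda_2=0.0588704,\quad s=1.0585909,\quad q=0.0585745 .
$$

Equations (5) are solved by

$$
a^{(e)}=1.86397\times10^{-3},\quad b^{(e)}=0.084763,\quad x^{(e)}=0.973828,\quad k^{(e)}=\frac{a(x-b)}{b^2}=0.23065 . \tag{9}
$$

With the columns rephased to make the diagonal positive, Eq. (7) gives

$$
\widehat W^{(e)}=\begin{pmatrix}
0.99767&0.06798+0.00500i&0.00206+0.00066i\\
-0.06724+0.00464i&0.98370&0.05273+0.15817i\\
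0.00077-0.01037i&-0.05275+0.15783i&0.98600
\end{pmatrix}. \tag{10}
$$

All three charged-lepton masses are inputs here. The pole-mass formula of Ref. [1], $m_\tau=6(351m_\mu-136m_e)/125=1776.80$ MeV, is still within 1.5 standard deviations of the measured $1776.93\pm0.09$ MeV. It could be appended to Eq. (3), which would change the input ratios by less than one part in $10^4$ and leave eight parameters. We do not count it, since it does not follow from Eq. (1).

## 3. Neutrinos

The texture itself distinguishes neutrinos from charged fermions. Equations (4) and (6) imply the bound (Appendix A)

$$
\lambda_1+\lambda_2\le b-\frac{10\,b^2}{3(1-b)}\le\frac{(\sqrt{13}-\sqrt{10})^2}{3}=0.0655 . \tag{11}
$$

The charged fermions satisfy it with $\lambda_2>0$. A hierarchical neutrino spectrum has $|\lambda_2|\gtrsim0.17$ and cannot do so. We therefore take $\lambda_2<0<\lambda_1$ and the lower sign in Eq. (5), which in the solution below is the only sign giving $b>0$. Then $b$ is comparable to $x$, and the mixing of the second and third families is large.

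The inputs are $\Delta m^2_{21}=7.451\times10^{-5}\ {\rm eV}^2$ and $\Delta m^2_{31}=2.514\times10^{-3}\ {\rm eV}^2$ [12]. Their ratio $r=0.029638$ fixes

$$
\lambda_2=-\sqrt{r+(1-r)\lambda_1^2}. \tag{12}
$$

Equations (5) and (12) make $k^{(\nu)}$ a continuous function of $\lambda_1$:

| $\lambda_1$ | $\lambda_2$ | $a$ | $b$ | $k^{(\nu)}$ |
|---|---|---|---|---|
| 0.05700 | −0.181082 | 0.064579 | 0.289366 | 0.22920 |
| 0.05738 | −0.181199 | 0.064783 | 0.289201 | 0.23065 |
| 0.05800 | −0.181390 | 0.065115 | 0.288930 | 0.23302 |

The outer rows bracket the value (9). So the constraint $k^{(\nu)}=k^{(e)}$ has a solution between them, given by the middle row. From $m_{\nu_3}^2(1-\lambda_1^2)=\Delta m^2_{31}$ we obtain

$$
m_{\nu_1}=2.88\ {\rm meV},\quad m_{\nu_2}=9.10\ {\rm meV},\quad m_{\nu_3}=50.22\ {\rm meV},\quad \textstyle\sum_j m_{\nu_j}=62.2\ {\rm meV}. \tag{13}
$$

The normalized vectors (7), without rephasing, form

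$$
\widehat W^{(\nu)}=\begin{pmatrix}
0.10442+0.82635i&-0.04672+0.53925i&0.08014+0.08280i\\
0.21598+0.32732i&-0.15510-0.67452i&0.20123+0.57156i\\
-0.39046&0.47749&0.78711
\end{pmatrix}. \tag{14}
$$

Only $\varphi$ is still needed. In Section 4 it is determined from the Cabibbo angle to be $95.2^\circ$. With this value, Eqs. (8), (10) and (14) give (Appendix B)

$$
\sin^2\theta_{12}=0.3064,\qquad \sin^2\theta_{13}=0.02191,\qquad \sin^2\theta_{23}=0.532,\qquad \delta_l=240^\circ . \tag{15}
$$

No lepton mixing angle is among the nine inputs.

## 4. Up and down quarks

The down-quark mass ratios contain no new parameter. Equations (3), (6) and (9) give

$$
a^{(d)}=1.86397\times10^{-3},\quad b^{(d)}=0.0188362,\quad x^{(d)}=0.998791,\quad k^{(d)}=5.1482 . \tag{16}
$$

From Eq. (4), $\lambda_1+\lambda_2=0.017627$ and $-\lambda_1\lambda_2=1.72474\times10^{-5}$. Thus $\lambda_1=-9.2945\times10^{-4}$ and $\lambda_2=0.018557$, that is,

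$$
m_s/m_d=19.97,\qquad m_b/m_s=53.89 . \tag{17}
$$

These values can also be compared directly with lattice QCD, if small electroweak matching corrections are ignored. Reference [13] finds $m_b/m_s=53.94\pm0.12$. The averages $m_s/m_{ud}=27.227(81)$ and $m_u/m_d=0.465(24)$ [14] give $m_s/m_d=19.94\pm0.33$.

For up quarks we use the Yukawa couplings $y_c=(3.56\pm0.06)\times10^{-3}$ and $y_t=0.967\pm0.004$ [11]. Equation (6), the constraint $k^{(u)}=k^{(d)}$ and the condition $\lambda_2=y_c/y_t$ are solved by

$$
a^{(u)}=7.1551\times10^{-5},\quad b^{(u)}=0.003721,\quad x^{(u)}=0.9999537 . \tag{18}
$$

Equation (4) then gives $\lambda_2=3.6816\times10^{-3}$ and $\lambda_1=-6.944\times10^{-6}$. Hence

$$
y_u=(6.72\pm0.34)\times10^{-6}. \tag{19}
$$

At leading order in the mass ratios, $k^{(u)}=k^{(d)}$ is the sum rule

$$
\frac{m_u\,m_t^2}{m_c^3}\simeq\frac{m_d\,m_b^2}{m_s^3}. \tag{20}
$$

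The error in Eq. (19) is that of $y_c^3/y_t^2$.

The eigenvector matrices, rephased as in Eq. (10), are

$$
\widehat W^{(d)}=\begin{pmatrix}
0.97595&0.21794+0.00326i&0.001909+0.000139i\\
-0.21784+0.00319i&0.97535&0.011085+0.033232i\\
0.00045-0.00714i&-0.01124+0.03246i&0.99938
\end{pmatrix}, \tag{21}
$$

$$
\widehat W^{(u)}=\begin{pmatrix}
0.99906&0.04337+0.00013i&0.000072+0.000001i\\
-0.04337+0.00013i&0.99904&0.002156+0.006469i\\
0.000021-0.000280i&-0.002157+0.006463i&0.99998
\end{pmatrix}. \tag{22}
$$

From Eq. (8),

$$
V_{us}=0.21774+0.00326i-(0.04230+0.00012i)\,e^{i\varphi}-0.00001\,e^{-i\varphi}. \tag{23}
$$

We use $|V_{us}|=0.2251\pm0.0008$ [11] as the input for the phase. The positive root is

$$
\varphi=95.2^\circ\pm1.1^\circ , \tag{24}
$$

where the error is that of $|V_{us}|$ alone. At the central value,

$$
\begin{aligned}
V_{us}&=0.22169-0.03885i, &\qquad V_{ub}&=0.003664-0.000252i,\\
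V_{cs}&=-0.07888+0.97028i, & V_{cb}&=-0.040221+0.010758i .
\end{aligned} \tag{25}
$$

The rephasing-invariant phase is

$$
\arg(V_{us}V_{cb}V_{ub}^*V_{cs}^*)=-9.94^\circ+165.03^\circ+3.93^\circ-94.65^\circ=64.37^\circ .
$$

By Eq. (B.1) it equals the standard phase to this accuracy. Thus

$$
|V_{cb}|=0.04163,\qquad |V_{ub}|=0.003672,\qquad \delta_q=64.4^\circ=1.123\ {\rm rad}, \tag{26}
$$

and the Jarlskog invariant is $3.02\times10^{-5}$. Unitarity gives the remaining moduli:

$$
\big(|V_{ij}|\big)=\begin{pmatrix}0.9743&0.2251&0.00367\\0.2249&0.9735&0.0416\\0.00846&0.0409&0.9991\end{pmatrix}. \tag{27}
$$

## 5. Summary

The matrix (1), with the phases (2) and the constraints (3), determines eleven flavour quantities from nine inputs. The ten that have been measured compare with the data [11, 12] as follows.

| Quantity | Texture | Data | Pull |
|---|---|---|---|
| $\arctan\sqrt{m_d/m_s}$ | 0.2202 | $0.2205\pm0.0012$ | −0.3 |
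| $10^2\,m_s/m_b$ | 1.856 | $1.877\pm0.027$ | −0.8 |
| $10^6\,y_u$ | $6.72\pm0.34$ | $7.04\pm0.15$ | −0.9 |
| $10^2\sin\theta^q_{23}$ | 4.164 | $4.193\pm0.041$ | −0.7 |
| $10^3\sin\theta^q_{13}$ | 3.67 | $3.70\pm0.08$ | −0.3 |
| $\delta_q$ (rad) | 1.123 | $1.139\pm0.023$ | −0.7 |
| $\sin^2\theta_{12}$ | 0.3064 | $0.3039^{+0.0054}_{-0.0055}$ | +0.5 |
| $\sin^2\theta_{13}$ | 0.02191 | $0.02240^{+0.00052}_{-0.00057}$ | −0.9 |
| $\sin^2\theta_{23}$ | 0.532 | $0.480^{+0.076}_{-0.015}$ | +0.7 |
| $\delta_l$ | $240^\circ$ | $(207^{+24}_{-38})^\circ$ | +1.4 |

The squared pulls add up to about 6. The first row uses the correlated determination of Ref. [11]. Otherwise correlations are ignored, and input errors are propagated only for $y_u$.

The last two pulls are indicative, because the corresponding likelihoods are not Gaussian. In the other NuFIT variant, "ATM-tables", the pull of $\delta_l$ is 1.1. There $\sin^2\theta_{23}$ lies outside the $1\sigma$ interval $0.465$–$0.505$ and inside the $3\sigma$ interval $0.442$–$0.579$.

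The result has two limitations. First, the form of Eqs. (1)–(3), their coefficients and the branches were selected with the data known. The pulls therefore show that the texture is consistent with experiment, but they do not measure its statistical significance. Six numbers were fixed by hand: $\sqrt5$, ${\rm Re}\,\kappa$, ${\rm Im}\,\kappa$, the coefficient of $\beta$ in $\mu-\beta$, and the factors 1 and 2/9 in Eq. (3). If all six were counted as free, there would be 15 parameters for 19 measurements. The counts quoted for other schemes likewise omit their fixed coefficients and discrete assignments.

Second, the ansatz refers to $M_Z$. At higher scales the top Yukawa coupling changes $m_s/m_b$ and $|V_{cb}|$ by about 0.9% per unit of the logarithm of the scale. Equations (1)–(3) therefore cannot be carried unchanged to a unification scale.

The decisive tests lie in quantities that are still poorly known or unknown. The solution presented here has:

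- normal ordering, with $\sum m_\nu=62$ meV and an effective beta-decay mass of 9.3 meV;
- $\theta_{23}$ in the upper octant, with $\sin^2\theta_{23}=0.53$;
- large leptonic CP violation, with $\delta_l=240^\circ$;
- no neutrinoless double beta decay.

## Appendix A: Exact diagonalization of the unified texture

Equation (1) can be written as $\widehat M=m_3\,\widehat P\widehat N\widehat P^\dagger$, where

$$
\widehat P={\rm diag}\big(1,e^{-i\varphi^{(f)}},e^{i\varphi^{(f)}}\big),\qquad
\widehat N=\begin{pmatrix}0&\sqrt5\,a&a\\ \sqrt5\,a&b&\kappa b\\ a&\kappa^*b&x\end{pmatrix}. \tag{A.1}
$$

Since $|\kappa|^2=10/3$ and $2\sqrt5\,{\rm Re}\,\kappa=c+1$, the determinant is

$$
\det\widehat N=-5a^2x-a^2b+(c+1)\,a^2b=-a^2(5x-cb).
$$

The characteristic polynomial is therefore

$$
p(\lambda)=\lambda^3-(x+b)\lambda^2+\left(xb-\tfrac{10}3b^2-6a^2\right)\lambda+a^2(5x-cb). \tag{A.2}
$$

Comparison with $(\lambda-\lambda_1)(\lambda-\lambda_2)(\lambda-1)$ gives Eqs. (4). Substituting $x=s-b$ in the second of them gives $\frac{13}3b^2-sb+q+6a^2=0$. Together with the third, this is Eq. (5).

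The condition $p(1)=0$ reads

$$
(1-x)(1-b-5a^2)=\tfrac{10}3b^2+(1+cb)\,a^2 . \tag{A.3}
$$

The matrix $\widehat 1-\widehat N$ is positive semidefinite, so its principal minor $1-b-5a^2$ is nonnegative. It cannot vanish, because the right side of Eq. (A.3) is positive. This proves Eq. (6), and also shows that $1-x\ge10b^2/[3(1-b)]$.

Since $\lambda_1+\lambda_2=b-(1-x)$, the first inequality (11) follows. For the second, put $u=1-b>0$. The arithmetic–geometric mean inequality gives

$$
b-\frac{10\,b^2}{3(1-b)}=\frac13\left(23-13u-\frac{10}u\right)\le\frac{23-2\sqrt{130}}3=\frac{(\sqrt{13}-\sqrt{10})^2}3 . \tag{A.4}
$$

The vector (7) is the third column of the adjugate of $\lambda\widehat1-\widehat N$. At a simple eigenvalue this adjugate equals $p'(\lambda)$ times the orthogonal projector on the eigenvector. Hence

$$
\widehat N\,v(\lambda)=\lambda\,v(\lambda),\qquad v(\lambda)^\dagger v(\lambda)=p'(\lambda)\,v_3(\lambda). \tag{A.5}
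$$

The second identity gives an independent check on each of the twelve columns listed above. For example, for the heaviest neutrino both sides equal 0.76806.

The matrix $\widehat M^{(f)}$ is diagonalized by $\widehat P^{(f)}\widehat W^{(f)}$. By Eq. (2), $\widehat P^{(u)\dagger}\widehat P^{(d)}=\widehat P^{(e)\dagger}\widehat P^{(\nu)}=\widehat G$, which proves Eq. (8). The signs of negative eigenvalues are absorbed in the right-handed fields and do not affect $\widehat V$ or $\widehat U$.

Finally, the first two constraints (3) have a simple interpretation. With $\xi=\beta/(\mu-\beta)$,

$$
\frac{\widehat P^\dagger\widehat M\widehat P}{\mu-\beta}=
\begin{pmatrix}0&0&0\\0&0&0\\0&0&1\end{pmatrix}
+\xi\begin{pmatrix}0&0&0\\0&1&\kappa\\0&\kappa^*&1\end{pmatrix}
+k\,\xi^2\begin{pmatrix}0&\sqrt5&1\\\sqrt5&0&0\\1&0&0\end{pmatrix}. \tag{A.6}
$$

Each power of $\xi$ brings in one more family. Apart from scale and phase, the two members of a weak doublet differ only in $\xi$. Its values are 0.0037, 0.019, 0.095 and 0.97 for $f=u,d,e,\nu$.

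## Appendix B: Lepton mixing matrix

For any unitary $3\times3$ matrix $X$, the standard parameters $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and $\delta$ follow from

$$
s_{13}=|X_{13}|,\qquad s_{12}=\frac{|X_{12}|}{c_{13}},\qquad s_{23}=\frac{|X_{23}|}{c_{13}},\qquad
c_{12}c_{23}\,e^{i\delta}=|X_{22}|\,e^{i\omega}+s_{12}s_{23}s_{13}, \tag{B.1}
$$

where $\omega=\arg(X_{12}X_{23}X_{13}^*X_{22}^*)$. The last relation holds because the invariant product equals $s_{12}s_{23}s_{13}c_{13}^2\,(c_{12}c_{23}e^{i\delta}-s_{12}s_{23}s_{13})$.

With $e^{i\varphi}=-0.09063+0.99588i$, the first two rows of $\widehat W^{(e)\dagger}\widehat G$ are

$$
\begin{aligned}
&(\,0.99767,\ \ 0.01071-0.06654i,\ \ 0.01025-0.00171i\,),\\
&(\,0.06798-0.00500i,\ \ -0.08916+0.97965i,\ \ -0.15240+0.06684i\,).
\end{aligned} \tag{B.2}
$$

Multiplying them into Eq. (14), we find

$$
\begin{aligned}
U_{e2}&=-0.08826+0.54027i, &\qquad U_{e3}&=0.12821+0.07399i,\\
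U_{\mu2}&=0.60137-0.02300i, & U_{\mu3}&=-0.69197+0.20402i .
\end{aligned} \tag{B.3}
$$

Thus $|U_{e2}|^2=0.29968$, $|U_{e3}|^2=0.02191$ and $|U_{\mu3}|^2=0.52044$, which give the three angles in Eq. (15). Further,

$$
\omega=99.28^\circ+163.57^\circ-29.99^\circ+2.19^\circ=235.05^\circ ,
$$

so that

$$
c_{12}c_{23}\,e^{i\delta_l}=0.60181\,e^{i\omega}+0.05977=-0.2850-0.4933i . \tag{B.4}
$$

The phase of this number is $240.0^\circ$. Its modulus, 0.5697, agrees with $c_{12}c_{23}$ computed from the angles. The leptonic Jarlskog invariant is $-0.029$, and

$$
\big(|U_{\alpha j}|\big)=\begin{pmatrix}0.824&0.547&0.148\\0.343&0.602&0.721\\0.452&0.582&0.676\end{pmatrix}. \tag{B.5}
$$

The uncertainty (24) in $\varphi$ shifts $\delta_l$ by about $1^\circ$, $\sin^2\theta_{12}$ and $\sin^2\theta_{23}$ by about 0.001, and $\sin^2\theta_{13}$ by about 0.0001.
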